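\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\en}{\mathbb N}
\newcommand{\er}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ba}{\operatorname{Ba}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\co}{\operatorname{conv}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\setsep}{;\,}

\title[Property (u) for unconditional ideals]{Fragmented functionals and property (u) for unconditional ideals in the bidual}
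\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Banach spaces $X$ which are u-ideals in $X^{**}$ or in the space $\Ba(X)$ of Baire-one functionals. We prove that a separable space $X$ is a u-ideal in $\Ba(X)$ if and only if it has Pe\l czy\'nski's property (u) with constant one. This settles the separable case of a question of Godefroy, Kalton and Saphar. If $X$ is moreover a u-ideal in $X^{**}$, then the fragmented functionals form a u-summand of $X^{**}$. Both results hold also for large classes of non-separable spaces. In particular, a Banach space of any density which is a u-ideal in its bidual and does not contain $\ell_1$ is a strict u-ideal.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the structure of the bidual of a Banach space which is embedded there in an unconditional way. A closed subspace $X$ of a Banach space $Y$ is a \emph{u-ideal} in $Y$ if $X^\perp$ is the kernel of a projection $P$ on $Y^*$ with $\norm{I-2P}=1$. The u-ideal is \emph{strict} if the range of $P$ is $1$-norming for $Y$. A \emph{u-summand} of $Y$ is the range of a projection $Q$ on $Y$ with $\norm{I-2Q}=1$. U-ideals were introduced by Casazza and Kalton \cite{CK}, and their theory was built by Godefroy, Kalton and Saphar \cite{GKS}. A space which is a u-ideal in its bidual is called \emph{u-embedded}. M-embedded spaces, L-embedded spaces and order continuous Banach lattices all belong to this class.

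These notions are tied to Pe\l czy\'nski's property (u) from \cite{Pe}. Let $\Ba(X)$ be the space of weak$^*$ limits in $X^{**}$ of sequences from $X$. For $y\in\Ba(X)$ let $\kappa_u(y)$ be the infimum of the quantities
$$\sup\left\{\norm{\sum_{n=1}^N\theta_ne_n}\setsep N\in\en,\ \theta_n=\pm1\right\},$$
taken over all series $\sum_n e_n$ in $X$ which weak$^*$ converge to $y$. Let $\kappa_u(X)$ be the least $C\in[1,\infty]$ such that $\kappa_u(y)\le C\norm{y}$ for all nonzero $y\in\Ba(X)$. Then $X$ has property (u) exactly when $\kappa_u(X)<\infty$. Godefroy and Li \cite{GL} showed that M-embedded spaces have property (u). Among the main results of \cite{GKS} are the following two statements.

\begin{thma}\label{T:GKS} Let $X$ be a Banach space.
\begin{enumerate}[$(a)$]
\item If $X$ does not contain $\ell_1$, then $X$ is a strict u-ideal in $X^{**}$ if and only if $\kappa_u(X)=1$.
\item Assume that $X$ is complex and separable and that $X^\perp$ is the kernel of a hermitian projection on $X^{***}$. Then $\kappa_u(X)=1$ and $\Ba(X)$ is the range of a hermitian projection on $X^{**}$.
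\end{enumerate}
\end{thma}

A hermitian projection generates a circle of isometries, whereas a u-ideal comes with a single reflection. For u-ideals, conclusions like those in $(b)$ are reached in \cite{GKS} only under additional hypotheses. It is asked there whether $X$ is a u-ideal in $\Ba(X)$ exactly when $\kappa_u(X)=1$. Abrahamsen and Nygaard \cite{AN} proved that $\kappa_u(X)=1$ makes $X$ a \emph{strict} u-ideal in $\Ba(X)$, and they reversed this implication for separable $X$. Abrahamsen \cite{Ab} showed that a u-embedded space not containing $c_0$ is weakly sequentially complete and is a u-summand of its bidual. Characterizations of strict u-ideals may be found in \cite{LL2}. As far as we know, it has remained open whether a separable u-embedded space has property (u) at all, and whether a u-embedded space not containing $\ell_1$ must be a strict u-ideal, even if its dual is separable.

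We prove that the last two problems have a positive solution. More precisely, a separable space which is a u-ideal in $\Ba(X)$ is automatically a strict one and satisfies $\kappa_u(X)=1$ (Theorem~\ref{T:Ba}). If $X$ is separable and u-embedded, then
$$X^{**}=\Ba(X)\oplus\{z\in X^{**}\setsep \norm{z+a}=\norm{z-a}\text{ for each }a\in X\}$$
and both spaces on the right-hand side are u-summands (Theorem~\ref{T:decomposition}). Separability may be replaced by a much weaker condition, the block lifting property, provided we use fragmented functionals in place of $\Ba(X)$ in this decomposition. As a consequence, every u-embedded space not containing $\ell_1$ is a strict u-ideal in its bidual (Theorem~\ref{T:strict}). We do not decide the question on $\Ba(X)$ for spaces without the block lifting property. Such spaces are non-separable and contain $\ell_1$.

The new ingredient is Theorem~\ref{T:series}. It says that the operator associated with a u-ideal fixes the sums of weakly unconditionally Cauchy series. To prove it we view these sums as affine functions on the dual unit ball. If one of them is not midway between its upper and lower envelopes, then repeated changes of signs produce unbounded oscillations.

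The text is arranged as follows. Section~\ref{s:basic} contains the notation and the tools concerning envelopes and u-ideals. Section~\ref{s:series} treats sums of series. In Section~\ref{s:main} we pass to Baire-one and fragmented functionals and prove the main theorems. Section~\ref{s:examples} shows that the assumptions of Theorem~\ref{T:series} cannot be omitted.

\section{Basic notions}\label{s:basic}

Here we set up the notation and prove several lemmas which are essentially known. All spaces are real. This is no restriction, since a complex u-ideal is a u-ideal in the underlying real space, and the notions in our conclusions do not depend on the choice of scalars.

\subsection{The bidual as a space of affine functions}

Throughout the paper $X$ is a nonzero Banach space and $K=(B_{X^*},w^*)$. Elements of $X^{**}$ are identified with their restrictions to $K$. Since $K=-K$, an inequality $y_1\le y_2$ on $K$ between two elements of $X^{**}$ implies $y_1=y_2$.

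A function $\varphi\colon K\to\er$ is \emph{fragmented} if for each $\ep>0$ every nonempty closed subset of $K$ has a nonempty relatively open part on which $\varphi$ oscillates by less than $\ep$. Such functions form a vector space containing the bounded semicontinuous functions and the Baire-one functions. If $K$ is metrizable, they are precisely the Baire-one functions (see, e.g., \cite[Section 2.1]{KRS}). We write $\Fr(X)$ for the space of those $y\in X^{**}$ which are fragmented on $K$.

A series $\sum_n e_n$ in $X$ is \emph{weakly unconditionally Cauchy} (wuC) if $\sum_n\abs{f(e_n)}<\infty$ for each $f\in X^*$. The space of the weak$^*$ sums of such series is denoted by $U(X)$. Thus
$$X\subset U(X)\subset\Ba(X)\subset\Fr(X)\subset X^{**}.$$
We will need three classical results. Assertion $(a)$ below follows from \cite{OR}, assertion $(b)$ is proved in \cite{SS}, and assertion $(c)$ is due to Bourgain \cite{Bo} (see also \cite{HLO}).

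\begin{thma}\label{T:classical} Let $X$ be a Banach space.
\begin{enumerate}[$(a)$]
\item If $X$ is separable, then $\Fr(X)=\Ba(X)$.
\item $\Fr(X)=X^{**}$ if and only if $X$ does not contain $\ell_1$.
\item If $X$ does not contain $\ell_1$ and $(g_k)$ is a bounded sequence in $X^*$, there are $h_k\in\co\{g_j\setsep j\ge k\}$ such that $(h_k)$ is weak$^*$ convergent.
\end{enumerate}
\end{thma}

The \emph{upper} and \emph{lower envelopes} of $y\in X^{**}$ are given by
$$\hat y(f)=\inf_V\sup_{g\in V}y(g),\qquad \check y(f)=\sup_V\inf_{g\in V}y(g),\qquad f\in K,$$
where $V$ runs through the neighborhoods of $f$ in $K$. The function $\hat y$ is upper semicontinuous, $\check y=-\widehat{(-y)}$ and $-\norm{y}\le\check y\le y\le\hat y\le\norm{y}$. Moreover, $\widehat{y-a}=\hat y-a$ for $a\in X$.

From now on $Y$ is a closed subspace with $X\subset Y\subset X^{**}$. Each $f\in X^*$ is also regarded as the element $y\mapsto y(f)$ of $Y^*$.

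\begin{lemma}\label{L:envelopes}
Let $y\in X^{**}$ and $f\in K$.
\begin{enumerate}[$(a)$]
\item $\hat y(f)=\inf_{a\in X}(f(a)+\norm{y-a})$ and $\check y(f)=\sup_{a\in X}(f(a)-\norm{y-a})$.
\item If $y\in Y$, then $\{\psi(y)\setsep\psi\in B_{Y^*},\ \psi|_X=f\}=[\check y(f),\hat y(f)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$: We prove the first formula, the second one follows by passing to $-y$. Inequality `$\le$' holds because $a+\norm{y-a}$ is a continuous majorant of $y$. Let $t>\hat y(f)$. Then $(f,t)$ lies outside the closure of the graph of $y|_K$, which is a compact convex subset of $(X^*,w^*)\times\er$. So there are $a\in X$ and $\lambda\in\er$ with
$$\lambda t-f(a)>\sup_{g\in K}(\lambda y(g)-g(a)).$$
Taking $g=f$ and using $t>y(f)$ we get $\lambda>0$, so we may suppose that $\lambda=1$. Then $t>f(a)+\norm{y-a}$.

$(b)$: The set on the left-hand side is convex, and by $(a)$ it is contained in the interval. Take a net $(g_\alpha)$ in $K$ converging to $f$ with $y(g_\alpha)\to\hat y(f)$. Any weak$^*$ cluster point $\psi$ of this net in $B_{Y^*}$ extends $f$ and satisfies $\psi(y)=\hat y(f)$. The other endpoint is attained in the same way.
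\end{proof}

\subsection{The operator associated with a u-ideal}

In this subsection $X$ is a u-ideal in $Y$ and $P$ is a projection witnessing it. As in \cite{GKS}, the \emph{associated operator} $T\colon Y\to X^{**}$ is defined by
$$(Ty)(f)=(Pf)(y),\qquad y\in Y,\ f\in X^*.$$
Since $\ker P=X^\perp$, each $\psi\in Y^*$ satisfies
\begin{equation}\label{eq:P}
(P\psi)|_X=\psi|_X\quad\text{and}\quad (P\psi)(y)=(Ty)(\psi|_X)\text{ for }y\in Y.
\end{equation}
Further, $(y-2Ty)(f)=((I-2P)f)(y)$. Therefore
\begin{equation}\label{eq:T}
Ta=a\text{ for }a\in X\quad\text{and}\quad\norm{y-2Ty}\le\norm{y}\text{ for }y\in Y.
\end{equation}
Note that $Ty=y$ for all $y\in Y$ if and only if $P$ is the canonical projection $\psi\mapsto\psi|_X$. In this case the u-ideal is strict.

The following lemma expresses the central symmetry of the sets of extensions of a functional (cf.\ \cite{GKS,LL1}).

\begin{lemma}\label{L:midpoint}
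For each $y\in Y$ we have $2Ty=\hat y+\check y$ on $K$. In particular, $T(Y)\subset\Fr(X)$.
\end{lemma}

\begin{proof}
Fix $f\in K$. By \eqref{eq:P} the isometric involution $2P-I$ maps the set $\{\psi\in B_{Y^*}\setsep\psi|_X=f\}$ onto itself, and on this set
$$((2P-I)\psi)(y)=2(Ty)(f)-\psi(y).$$
Hence the interval in Lemma~\ref{L:envelopes}$(b)$ is symmetric about $(Ty)(f)$. The second statement follows from the semicontinuity of the envelopes.
\end{proof}

The next two lemmas are variants of the approximation arguments of \cite{GKS}. We include proofs, as we need freedom in the choice of the convex sets involved.

\begin{lemma}\label{L:one step}
Let $y\in Y$ and let $W\subset X$ be a convex set whose weak$^*$ closure contains $Ty$. Given a nonempty finite set $F\subset X$ and $\delta>0$, there is $s\in W$ such that
$$\norm{y+a-2s}<\norm{y-a}+\delta\quad\text{for each }a\in F.$$
\end{lemma}

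\begin{proof}
If not, the convex subset $\{(y+a-2s)_{a\in F}\setsep s\in W\}$ of $Y^F$ misses the product of the open balls with center $0$ and radii $\norm{y-a}+\delta$. The Hahn--Banach theorem provides $\psi_a\in Y^*$, $a\in F$, not all zero, such that
$$\sum_{a\in F}\psi_a(y+a-2s)\ge\sum_{a\in F}\norm{\psi_a}(\norm{y-a}+\delta),\qquad s\in W.$$
Let $s$ tend to $Ty$ in the weak$^*$ topology. By \eqref{eq:P} the left-hand side tends to
$$\sum_{a\in F}((I-2P)\psi_a)(y-a)\le\sum_{a\in F}\norm{\psi_a}\norm{y-a},$$
which is a contradiction.
\end{proof}

\begin{lemma}\label{L:series}
Let $y\in Y$, $\ep>0$ and $s_0=0$. For $n\in\en$ let $W_n\subset X$ be a convex set whose weak$^*$ closure contains $Ty$. Then points $s_n\in W_n$ can be chosen successively in such a way that
$$\norm{\sum_{i=1}^n\theta_i(s_i-s_{i-1})}\le\norm{y}+\ep\quad\text{for all }n\in\en\text{ and }\theta_i=\pm1.$$
In particular, $(s_n)$ weak$^*$ converges to an element of $U(X)$. The set $W_n$ is allowed to depend on $s_1,\dots,s_{n-1}$.
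\end{lemma}

\begin{proof}
Write $e_i=s_i-s_{i-1}$. We arrange by induction that, for all choices of signs,
\begin{equation}\label{eq:induction}
\norm{y-s_n+\sum_{i=1}^n\theta_ie_i}\le\norm{y}+(1-2^{-n})\ep.
\end{equation}
This is trivial for $n=0$. Assume it holds for $n-1$ and let $S$ be the set of all vectors $\sum_{i<n}\theta_ie_i$. Lemma~\ref{L:one step}, applied with $F=s_{n-1}+S$, yields $s_n\in W_n$ with
$$\norm{y+s_{n-1}+v-2s_n}<\norm{y-s_{n-1}-v}+2^{-n}\ep,\qquad v\in S.$$
The vector on the left-hand side is $y-s_n+v-e_n$. As $S=-S$, we get \eqref{eq:induction} for $\theta_n=-1$. For $\theta_n=1$ we use that $y-s_n+v+e_n=y-s_{n-1}+v$.

To finish, subtract the vectors in \eqref{eq:induction} corresponding to $(\theta_i)$ and $(-\theta_i)$.
\end{proof}

\section{Sums of weakly unconditionally Cauchy series}\label{s:series}

Our goal in this section is to show that the associated operator fixes $U(X)$. We begin with the condition which will replace separability.

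\begin{definition}
A Banach space $X$ has the \emph{block lifting property} if for each separable subspace $X_0\subset X$ and each sequence $(g_k)$ in $B_{X^*}$ there is a weak$^*$ convergent sequence $(h_k)$ in $B_{X^*}$ such that
$$h_k|_{X_0}\in\co\{g_j|_{X_0}\setsep j\ge k\},\qquad k\in\en.$$
\end{definition}

\begin{lemma}\label{L:lifting}
Each of the following conditions implies the block lifting property.
\begin{enumerate}[$(i)$]
\item $B_{X^*}$ is weak$^*$ sequentially compact (for instance, $X$ is separable).
\item $X$ does not contain $\ell_1$.
\item Every separable subspace of $X$ is contained in the range of a norm-one projection with separable range.
\end{enumerate}
\end{lemma}

\begin{proof}
In case $(i)$ take a subsequence, and in case $(ii)$ use Theorem~\ref{T:classical}$(c)$. In case $(iii)$ let $Q$ be such a projection with $X_0\subset Q(X)$. Choose a subsequence $(g_{n_k})$ converging pointwise on $Q(X)$ and put $h_k=g_{n_k}\circ Q$.
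\end{proof}

\begin{thm}\label{T:series}
Let $X$ have the block lifting property and let $\sum_ne_n$ be a wuC series in $X$. Define the bounded operator $J\colon\ell_\infty\to X^{**}$ by
$$(J\xi)(f)=\sum_{n=1}^\infty\xi_nf(e_n),\qquad\xi\in\ell_\infty,\ f\in X^*.$$
Assume that $X$ is a u-ideal in $Y$ and that $J(\ell_\infty)\subset Y$. Then the associated operator satisfies $TJ=J$.
\end{thm}

\begin{proof}
For $\xi\in\ell_\infty$ and $f\in K$ put
$$\nu_f(\xi)=(TJ\xi-J\xi)(f)\quad\text{and}\quad\rho(\xi,f)=\widehat{J\xi}(f)-(J\xi)(f).$$
Then $\nu_f$ is a bounded linear functional on $\ell_\infty$ and $0\le\rho(\xi,f)\le2\norm{J}\norm{\xi}$. By Lemma~\ref{L:midpoint} we have
\begin{equation}\label{eq:rho}
\rho(\xi,f)=\rho(-\xi,f)+2\nu_f(\xi).
\end{equation}
We will show that an upward oscillation can be turned into a downward one at almost no cost in $\nu$.

\begin{claim}
For each $\xi\in B_{\ell_\infty}$, $f\in K$ and $\delta>0$ there are $\eta\in B_{\ell_\infty}$ and $h\in K$ with
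$$\nu_h(\eta)>\nu_f(\xi)-\delta\quad\text{and}\quad\rho(-\eta,h)\ge\rho(\xi,f).$$
\end{claim}

The first two steps below prove the Claim, and the third one derives the theorem from it.

\smallskip

{\tt Step 1:} The choice of $h$.

\smallskip

Let $y=J\xi$. By Lemma~\ref{L:envelopes}$(a)$ there is $a\in X$ with
$$f(a)-\norm{y-a}>\check y(f)-\delta.$$
Let $X_0$ be the closed linear span of $\{a\}\cup\{e_n\setsep n\in\en\}$. As $X_0$ is separable, the definition of $\hat y$ provides a sequence $(g_k)$ in $K$ such that $g_k\to f$ pointwise on $X_0$ and $y(g_k)\to\hat y(f)$. Let $(h_k)$ be given by the block lifting property and let $h\in K$ be its limit. Then $h=f$ on $X_0$. The value $y(g)$ is a linear function of $g|_{X_0}$, and so
$$y(h)=y(f)\quad\text{and}\quad y(h_k)\to\hat y(f).$$
Consequently,
$$\hat y(h)\ge\hat y(f)\quad\text{and}\quad\check y(h)\ge h(a)-\norm{y-a}>\check y(f)-\delta.$$
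Using Lemma~\ref{L:midpoint} at the points $h$ and $f$ we obtain
\begin{equation}\label{eq:retained}
\nu_h(\xi)>\nu_f(\xi)-\tfrac\delta2.
\end{equation}

\smallskip

{\tt Step 2:} The choice of $\eta$.

\smallskip

The vectors $v_k=((h_k-h)(e_n))_{n\in\en}$ belong to $\ell_1$ and tend to zero coordinatewise. Moreover,
$$\langle\xi,v_k\rangle=y(h_k)-y(h)\to\rho(\xi,f).$$
By a gliding hump argument we may pass to a subsequence for which there are pairwise disjoint finite sets $I_k\subset\en$ with $\sum_{n\notin I_k}\abs{v_k(n)}<\frac1k$.

Split $\en$ into infinite sets $N_1,N_2,\dots$ and put $A_j=\bigcup_{k\in N_j}I_k$. The sets $A_j$ are pairwise disjoint, hence $\sum_j\abs{\nu_h(\xi1_{A_j})}\le\norm{\nu_h}$. Fix $j$ with $\abs{\nu_h(\xi1_{A_j})}<\frac\delta4$ and let
$$\eta=\xi-2\xi1_{A_j}.$$
Then $\norm{\eta}=\norm{\xi}$, and \eqref{eq:retained} gives $\nu_h(\eta)>\nu_f(\xi)-\delta$.

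If $k\in N_j$, then $\eta=-\xi$ on $I_k$, so $\abs{\langle\xi+\eta,v_k\rangle}\le\frac2k$. It follows that
$$(J(-\eta))(h_k)-(J(-\eta))(h)=-\langle\eta,v_k\rangle\to\rho(\xi,f)\quad\text{as }k\to\infty,\ k\in N_j.$$
Since $h_k\to h$ in $K$, we conclude that $\rho(-\eta,h)\ge\rho(\xi,f)$. The Claim is proved.

\smallskip

{\tt Step 3:} The iteration.

\smallskip

Suppose that $TJ\ne J$. Then there are $\xi^0\in B_{\ell_\infty}$, $f_0\in K$ and $c>0$ with $\nu_{f_0}(\xi^0)=2c$. For $m\in\en$ let $(\xi^m,f_m)$ be the pair provided by the Claim for $(\xi^{m-1},f_{m-1})$ and $\delta=2^{-m}c$. Then $\nu_{f_m}(\xi^m)>c$ for each $m$. Thus by \eqref{eq:rho}
$$\rho(\xi^m,f_m)=\rho(-\xi^m,f_m)+2\nu_{f_m}(\xi^m)\ge\rho(\xi^{m-1},f_{m-1})+2c.$$
Hence $2mc\le\rho(\xi^m,f_m)\le2\norm{J}$ for all $m\in\en$, which is impossible.
\end{proof}

\begin{cor}\label{C:fix}
Assume that $X$ has the block lifting property, $U(X)\subset Y$ and $X$ is a u-ideal in $Y$. Then $Ty=y$ for each $y\in U(X)$.
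\end{cor}

\begin{proof}
If $\sum_ne_n$ is a wuC series, then so is $\sum_n\xi_ne_n$ for each $\xi\in\ell_\infty$. Hence Theorem~\ref{T:series} applies to every wuC series.
\end{proof}

\section{Baire-one and fragmented functionals}\label{s:main}

We now extend the equality $Ty=y$ from $U(X)$ to $\Ba(X)$ and to $\Fr(X)$. In both cases the difference $y-Ty$ will be eliminated by the following lemma. For Baire-one functionals the argument goes back to Godefroy \cite{Go}.

\begin{lemma}\label{L:symmetric}
Let $z\in X^{**}$ satisfy $\norm{z+a}\le\norm{z-a}$ for each $a\in X$. Then $\hat z=-\check z$. If, in addition, $z\in\Fr(X)$, then $z=0$.
\end{lemma}

\begin{proof}
Replacing $a$ by $-a$ we see that $\norm{z-a}=\norm{-z-a}$ for $a\in X$. So $\hat z=\widehat{(-z)}=-\check z$ by Lemma~\ref{L:envelopes}$(a)$.

Assume that $z\ne0$ and fix $c\in(0,\norm{z})$. The sets
$$L_+=\{f\in K\setsep z(f)>c\}\quad\text{and}\quad L_-=\{f\in K\setsep z(f)<-c\}$$
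are nonempty. If $f\in L_+$, then $\check z(f)=-\hat z(f)<-c$, so $f\in\overline{L_-}$. In the same way $L_-\subset\overline{L_+}$. Thus the two sets have the same closure, and $z$ oscillates by more than $2c$ on each nonempty relatively open subset of it. Hence $z$ is not fragmented.
\end{proof}

The next two propositions hold for an arbitrary Banach space.

\begin{prop}\label{P:Baire}
Assume that $\Ba(X)\subset Y$, that $X$ is a u-ideal in $Y$ and that $T$ fixes each element of $U(X)$. Then $Ty=y$ and $\kappa_u(y)=\norm{y}$ for each $y\in\Ba(X)$.
\end{prop}

\begin{proof}
Let $(x_k)$ be a sequence in $X$ weak$^*$ converging to $y$ and let $C_n=\co\{x_k\setsep k\ge n\}$. Put $z=y-Ty$. By Lemma~\ref{L:midpoint} we have $z\in\Fr(X)$.

Fix $a\in X$ and $f\in K$ and let $r=\norm{z-a}$. Since $Ty=y-a-(z-a)$, Goldstine's theorem shows that $Ty$ lies in the weak$^*$ closure of $C_n-a+rB_X$. So it lies also in the weak$^*$ closure of the convex set
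$$W_n=\{s\in C_n-a+rB_X\setsep\abs{f(s)-(Ty)(f)}<\tfrac1n\}.$$
By Lemma~\ref{L:series} there are $s_n\in W_n$ weak$^*$ converging to some $y_0\in U(X)$. Clearly $y_0(f)=(Ty)(f)$. Choose $c_n\in C_n$ with $\norm{c_n-s_n-a}\le r$. As $(c_n)$ weak$^*$ converges to $y$, we get $\norm{y-y_0-a}\le r$. Since $Ty_0=y_0$, formula \eqref{eq:T} applied to $y-y_0-a$ yields
$$\norm{y-2Ty+y_0+a}\le r.$$
The value of this functional at $f$ is $(z+a)(f)$. As $f\in K$ was arbitrary, we have $\norm{z+a}\le\norm{z-a}$. By Lemma~\ref{L:symmetric} we conclude that $z=0$.

Now that $Ty=y$, we may apply Lemma~\ref{L:series} with $W_n=C_n$. The resulting sequence weak$^*$ converges to $y$, so $\kappa_u(y)\le\norm{y}+\ep$ for each $\ep>0$. The inequality $\norm{y}\le\kappa_u(y)$ is trivial.
\end{proof}

\begin{prop}\label{P:idempotent}
Assume that $X$ is u-embedded and that $T$ fixes each element of $U(X)$. Then $T^2=T$.
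\end{prop}

\begin{proof}
Let $y\in X^{**}$, $w=Ty$ and $f\in K$. We first prove that
\begin{equation}\label{eq:half}
\hat w(f)-\norm{w}\le2w(f).
\end{equation}
We use Lemma~\ref{L:series} and choose the sets $W_n$ during the construction. When $s_1,\dots,s_{n-1}$ are known, pick $g_n\in K$ with
$$w(g_n)>\hat w(f)-\tfrac1n\quad\text{and}\quad\abs{(g_n-f)(s_i)}<\tfrac1n\text{ for }i<n,$$
and put
$$W_n=\{s\in\norm{w}B_X\setsep\abs{g(s)-w(g)}<\tfrac1n\text{ for }g\in\{f,g_1,\dots,g_n\}\}.$$
By Goldstine's theorem $w$ belongs to the weak$^*$ closure of $W_n$. The limit $y_0\in U(X)$ of $(s_n)$ satisfies $\norm{y_0}\le\norm{w}$ and agrees with $w$ at $f$ and at each $g_n$.

Let $h\in K$ be a cluster point of $(g_n)$. Then $h(s_i)=f(s_i)$ for each $i$, so $y_0(h)=y_0(f)=w(f)$. Further, $\hat y_0(h)\ge\liminf_n y_0(g_n)\ge\hat w(f)$. Since $Ty_0=y_0$, Lemma~\ref{L:midpoint} gives
$$2w(f)=2y_0(h)=\hat y_0(h)+\check y_0(h)\ge\hat w(f)-\norm{w},$$
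which is \eqref{eq:half}.

Given $a\in X$, we apply \eqref{eq:half} to $T(y-a)=w-a$ and get
$$\hat w(f)+f(a)-\norm{w-a}\le2w(f).$$
Take the supremum over $a$. By Lemmas~\ref{L:envelopes}$(a)$ and~\ref{L:midpoint} we obtain $Tw\le w$ on $K$. Hence $Tw=w$.
\end{proof}

We can now prove the results announced in the introduction. By Lemma~\ref{L:lifting}, the first two theorems apply in particular to all separable spaces.

\begin{thm}\label{T:Ba}
For a Banach space $X$ with the block lifting property the following assertions are equivalent.
\begin{enumerate}[$(i)$]
\item $X$ is a u-ideal in $\Ba(X)$.
\item $\kappa_u(X)=1$.
\item $X$ is a strict u-ideal in $\Ba(X)$.
\end{enumerate}
\end{thm}

\begin{proof}
$(i)\implies(ii)$: Combine Corollary~\ref{C:fix} and Proposition~\ref{P:Baire} for $Y=\Ba(X)$.

$(ii)\implies(iii)$: This implication holds for any $X$ and is proved in \cite{AN}. We recall the argument. Let $P$ be the canonical projection $\psi\mapsto\psi|_X$ on $\Ba(X)^*$. Given $y\in\Ba(X)$ and $\ep>0$, let $(s_n)$ be the partial sums of a series witnessing that $\kappa_u(y)<\norm{y}+\ep$. Then $\norm{y-2s_n}\le\norm{y}+\ep$ for each $n$. So for $\psi\in\Ba(X)^*$ we have
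$$\abs{(\psi-2P\psi)(y)}=\lim_n\abs{\psi(y-2s_n)}\le\norm{\psi}(\norm{y}+\ep).$$
Thus $\norm{I-2P}=1$. The range of $P$ is $X^*$, which is $1$-norming.

$(iii)\implies(i)$: This is trivial.
\end{proof}

\begin{thm}\label{T:decomposition}
Let $X$ be a u-embedded Banach space with the block lifting property and let $T\colon X^{**}\to X^{**}$ be the associated operator.
\begin{enumerate}[$(a)$]
\item $\kappa_u(X)=1$. In particular, $X$ has property {\rm(u)}.
\item $T$ is a projection, $\norm{I-2T}=1$, the range of $T$ is $\Fr(X)$ and
$$\ker T=\{z\in X^{**}\setsep\norm{z+a}=\norm{z-a}\text{ for each }a\in X\}.$$
\item If $X$ is separable, then $\Ba(X)$ is a u-summand of $X^{**}$.
\end{enumerate}
\end{thm}

\begin{proof}
By Corollary~\ref{C:fix} the operator $T$ fixes each element of $U(X)$. So $(a)$ follows from Proposition~\ref{P:Baire}.

$(b)$: By Proposition~\ref{P:idempotent} and \eqref{eq:T}, $T$ is a projection and $I-2T$ is an isometric involution. If $Tz=0$ and $a\in X$, then $(I-2T)(z-a)=z+a$, so $\norm{z+a}=\norm{z-a}$. Conversely, if this equality holds for each $a\in X$, then $2Tz=\hat z+\check z=0$ by Lemmas~\ref{L:midpoint} and~\ref{L:symmetric}.

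The range of $T$ is contained in $\Fr(X)$ by Lemma~\ref{L:midpoint}. If $y\in\Fr(X)$, then $y-Ty\in\Fr(X)\cap\ker T$, and so $y=Ty$ by Lemma~\ref{L:symmetric}.

$(c)$: This follows from $(b)$ and Theorem~\ref{T:classical}$(a)$.
\end{proof}

\begin{thm}\label{T:strict}
Let $X$ be any u-embedded Banach space and let $\pi$ be the canonical projection of $X^{***}$ onto $X^*$. Then $\norm{I-2\pi}=1$ if and only if $X$ does not contain $\ell_1$. In particular, a u-embedded space not containing $\ell_1$ is a strict u-ideal in its bidual.
\end{thm}

\begin{proof}
Assume that $X$ does not contain $\ell_1$. Then $X$ has the block lifting property by Lemma~\ref{L:lifting}, and $\Fr(X)=X^{**}$ by Theorem~\ref{T:classical}$(b)$. Theorem~\ref{T:decomposition}$(b)$ gives $T=I$, that is, $P=\pi$.

Conversely, if $\norm{I-2\pi}=1$, we may take $P=\pi$, so that $T=I$. Lemma~\ref{L:midpoint} then shows that $\Fr(X)=X^{**}$, and we use Theorem~\ref{T:classical}$(b)$ again.
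\end{proof}

\begin{remarks}
(1) Property (u) is an isomorphic invariant and passes to subspaces \cite{Pe}. The James space fails it, as it is not weakly sequentially complete and does not contain $c_0$. So by Theorem~\ref{T:decomposition} no separable space containing the James space is u-embedded in any equivalent norm. This applies, for instance, to $C[0,1]$.

(2) One cannot replace $\Fr(X)$ by $\Ba(X)$ in Theorem~\ref{T:decomposition}$(b)$. If $\Gamma$ is uncountable and $X=c_0(\Gamma)$, then $T$ is the identity of $\ell_\infty(\Gamma)$, while the elements of $\Ba(X)$ have countable support.
\end{remarks}

\section{Examples and an open problem}\label{s:examples}

Theorem~\ref{T:series} uses two assumptions: the block lifting property, and the inclusion of the whole space $J(\ell_\infty)$ in $Y$. A single construction shows that both are needed.

\begin{example}
Let $L$ be a Hausdorff compactification of the discrete space $\en$, let $X=C(L)$ and $e_n=1_{\{n\}}$. There is a closed subspace $Y$ with $X\subset Y\subset\Ba(X)$ such that $X$ is a u-ideal in $Y$, the sum $1_{\en}$ of the wuC series $\sum_ne_n$ belongs to $Y$, and $T1_{\en}\ne1_{\en}$. Moreover:
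\begin{enumerate}[$(a)$]
\item If $L$ is the one-point compactification, then $X$ is separable.
\item If $L=\beta\en$, then $J(\ell_\infty)\subset Y$.
\end{enumerate}
\end{example}

\begin{proof}
Put $R=L\setminus\en$. Let $Y$ consist of the functions $y$ on $L$ such that $y|_R$ is continuous and $y|_{\en}$ has a continuous extension $\tilde y$ to $L$. By the Tietze theorem these are the functions $x_11_{\en}+x_21_R$ with $x_1,x_2\in X$. So $Y$ is isometrically a subspace of $\Ba(X)$, and $y\mapsto(\tilde y,y|_R)$ identifies it with $C(L)\oplus_\infty C(R)$. Thus $Y^*=\ell_1\oplus_1M(R)\oplus_1M(R)$, with the duality
$$\langle(v,\mu_1,\mu_2),y\rangle=\sum_nv_ny(n)+\int_R\tilde y\,d\mu_1+\int_Ry\,d\mu_2.$$
We have $X^\perp=\{(0,\mu,-\mu)\setsep\mu\in M(R)\}$. This is the kernel of the projection
$$P(v,\mu_1,\mu_2)=\left(v,\tfrac12(\mu_1+\mu_2),\tfrac12(\mu_1+\mu_2)\right).$$
The operator $2P-I$ interchanges $\mu_1$ and $\mu_2$, so it is an isometry and $X$ is a u-ideal in $Y$. The space $X^*$ consists of the triples with $\mu_1=0$. Hence $Ty$ is the function equal to $y$ on $\en$ and to $\frac12(y+\tilde y)$ on $R$. In particular, $T1_{\en}=1_{\en}+\frac121_R$.

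Assertion $(a)$ is clear. Assertion $(b)$ holds because $J\xi$ vanishes on $R$ and every bounded sequence extends continuously to $\beta\en$.
\end{proof}

In case $(b)$ the space $Y$ is much smaller than $\Ba(X)$. So the example does not decide whether the block lifting property is needed in Theorems~\ref{T:Ba} and~\ref{T:decomposition}. By Propositions~\ref{P:Baire} and~\ref{P:idempotent}, it could be dropped from both if the following question had a positive answer.

\begin{ques}
Let $X$ be an arbitrary Banach space which is a u-ideal in $\Ba(X)$ or in $X^{**}$. Does the associated operator fix each element of $U(X)$?
\end{ques}

\end{document}
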